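\documentclass[prd,twocolumn,nofootinbib,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{M_P}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Limits of Aether Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lorentz-violating ``aether'' along an extra dimension can give each species its own
Kaluza-Klein spacing. We determine how much of this freedom survives when the towers interact.
From the tree amplitude for two massless particles to produce two Kaluza-Klein gravitons of mass
$m$, we derive sum rules with positive weights, valid for exchanged partners of any spin and
couplings with any number of derivatives. Unless the amplitude grows at least as $E^4$, every
massless scalar, fermion, or gauge boson has a partner of mass $M\leq(2+\sqrt5)m$. If the partners
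have the spin of the zero mode, the bound is $M\leq m$, which ordinary compactification saturates.
A companion bound at finite energy shows that a perturbative theory with TeV partners needs
$1/m\lesssim 80$~nm; the original aether model needs $1/m\lesssim0.1$~nm. The key assumption is that
the graviton is the only state of spin above one in the annihilation channel, as is the case in
aether compactification.
\end{abstract}

\maketitle

\section{Introduction}

Momentum along a compact dimension looks like mass to a four-dimensional observer. When all
fields share one geometry, their Kaluza-Klein (KK) towers share one spacing, and the absence of
excited photons and electrons forces the dimension to be tiny. Branes avoid this conclusion by
keeping matter out of the bulk \cite{ADD}. Carroll and Tam \cite{CT} found another route, in
which a vector field pointing along the extra dimension stiffens the propagation of matter in that
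direction; the resulting operators had been catalogued by Rizzo \cite{Rizzo}. In their
``aether compactification'' each species has an adjustable spacing, Newton's law is unchanged, and
a millimeter-sized circle can coexist with matter excitations at a TeV.

The freedom to adjust the spacings was inferred from free dispersion relations. In this paper we ask
which spacings are consistent once the towers interact, and we answer without choosing a
Lagrangian.\footnote{The closest earlier work is of two kinds. Chivukula \emph{et al.}\
\cite{Chivukula} and de Giorgi and Vogl \cite{dGV} start from five-dimensional gravity and show
that amplitudes of KK gravitons with matter grow only as $E^2$. We argue in the opposite direction.
Bonifacio and Hinterbichler \cite{BH1,BH2} constrain spectra and cutoffs by limiting the growth of
the amplitude for four massive gravitons, an approach that now gives bounds on moduli masses
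\cite{MV,BBH,SY}. We borrow their strategy, but that amplitude does not see the matter towers
considered here. Matter coupled to a single massive graviton was studied in \cite{FI}.}
Let $a$ be a massless scalar, fermion, or gauge boson, and let $X$ be a KK graviton of mass $m$.
We call any particle with a cubic coupling to $a$ and $X$ a \emph{partner} of $a$, and write $M$ for
the mass of the lightest one. Consider $a\bar a\to XX$ at $s=4E^2$. Under two assumptions, stated
in the next section and satisfied by the model of \cite{CT}, we prove the following.
\begin{enumerate}
\item[(i)] If the fixed-angle amplitudes grow more slowly than $E^4$, a partner exists and
\be
  M\leq(2+\sqrt5)\,m\,. \label{main1}
\ee
\item[(ii)] If in addition all partners have the same spin as $a$,
\be
  M\leq m\,. \label{main2}
\ee
\item[(iii)] With no condition on growth, if $M\gg m$ the amplitude reaches
$M^5/(64m^3\mpl^2)$, up to relative corrections of order $m/M$, on a circle $|s|\simeq M^2$ in the
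complex plane.
\end{enumerate}

Ordinary compactification has $M=m$ and $E^2$ growth, so (\ref{main2}) is sharp. Any enhancement
of a matter tower over the graviton tower costs at least two more powers of energy, and no contact
interaction can restore them. Large enhancements remain possible in an effective theory, but
(iii) limits their size and excludes a perturbative millimeter dimension with TeV partners.

\section{Aether}
\label{sec:aether}

In the model of \cite{CT}, spacetime is flat with signature $(-++++)$, the fifth dimension is a circle
of radius $R$, and a fixed-norm vector takes the value $u^A=(0,0,0,0,v)$. A massless scalar has
Lagrangian
\be
  \mathcal L=-\frac12(\partial\phi)^2-\frac{\alpha^2}{2v^2}(u^A\partial_A\phi)^2\,, \label{lag}
\ee
and gauge fields and fermions have analogous couplings, each with its own $\alpha$. At level $n$,
\be
  M=\frac nR\times\begin{cases}\sqrt{1+\alpha^2}&\text{(bosons)}\,,\\ 1+\alpha^2&\text{(fermions)}\,.\end{cases}
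\ee
The gravitons have $m=n/R$, or a rescaled value if the aether couples to curvature. Later work
examined Casimir energies and radius stabilization \cite{OC,CPW}, radiative corrections to the
masses \cite{Oliveira}, and the stability of the aether itself \cite{CDGT}. Our bounds do not depend on
the dynamics of the aether, so they would persist in a model that improved on it.

We work in four dimensions. The particle $a$ has helicity $h=0$, $\frac12$, or $1$, and $\bar a$ has
helicity $-h$. We take $X$ to be self-conjugate; on the circle it is the mode proportional to
$\cos(nx^5/R)$. Our assumptions about $a(p_1)\bar a(p_2)\to X(k_1)X(k_2)$ are these.
\begin{enumerate}
\item[(A)] The amplitude is a finite sum of Lorentz-invariant contact terms and single-particle
exchanges, with numerators polynomial in the momenta, polarizations, and spinors. The partners, which
are the states in the $t$ and $u$ channels, have real masses, positive norm, and Hermitian couplings.
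\item[(B)] The only $s$-channel state of spin greater than one is the massless graviton, which couples
to the conserved energy-momentum tensor with strength $1/\mpl$.
\end{enumerate}
Here $\mpl=2.4\times10^{18}$~GeV. We do not assume parity, nor limit the number of derivatives or
the spins of the partners.

On the circle, (B) follows from conservation of KK momentum, since two zero modes can annihilate
only into a zero mode. The same reasoning covers a torus of any dimension with constant tensor
backgrounds, provided the graviton is the only zero mode of spin above one. Radions and aether
fluctuations of any mass are allowed. The assumption fails when matter can emit single KK gravitons,
as on a brane, and then Newton's law acquires Yukawa corrections.

\section{Energy-Momentum and Kinematics}

Set $m=1$ and $k=\sqrt{E^2-1}$. Let the scattering take place in the $xz$ plane, with unit normal
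$\hat n$. We write vectors orthogonal to $\hat n$ as $(V^0;V_+,V_-)$, where $V_\pm=V_z\pm iV_x$, so that
\be
  V\cdot V'=-V^0V'^0+\tfrac12(V_+V'_-+V_-V'_+)\,.
\ee
In the center-of-mass frame $p_{1,2}=E(1;\pm e^{i\theta},\pm e^{-i\theta})$ and
$k_{1,2}=(E;\pm k,\pm k)$. Give both gravitons the same maximal spin along $\hat n$. Their
polarization tensors are then the squares of the vectors $(\pm k;E-1,E+1)/\sqrt2$. Such
transversity states are known to have simple crossing and threshold properties \cite{CMN,dRMTZ}.

Now apply the complex rotation $V_\pm\to r^{\pm1}V_\pm$ with $r=(E+1)/k$, and define $y=re^{i\theta}$.
The polarization vectors become $k\eps_{1,2}/\sqrt2$, and
\begin{align}
  p_{1,2}&=(E;\,\pm Ey,\,\pm E/y)\,,\nonumber\\
  k_{1,2}&=(E;\,\pm(E+1),\,\pm(E-1))\,,\label{frame}\\
  \eps_{1,2}&=(\pm1;\,1,\,1)\,.\nonumber
\end{align}
Changing $E$ moves each graviton momentum along its own polarization, as in the shift of \cite{Ema}.
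The spinors $\chi_{1,2}$ of the massless particles can enter only through $p_{1,2}$ and $2h$ factors
of the current
\be
  J=\bar\chi_2\gamma\chi_1=(0;\,-2Ey,\,2E/y)\pm2E\hat n\,, \label{current}
\ee
where the last sign is set by the helicity. We write the physical amplitude as
\be
  \cM=\frac{k^4}{4\mpl^2}\,F(E,y)\,, \label{Fdef}
\ee
so that $F/\mpl^2$ is the amplitude evaluated with $\eps_{1,2}$.

Every numerator in $F$ is a polynomial in $E$, $Ey$, and $E/y$. A partner of mass $M_I$ has the
denominator
\be
  M_I^2-t=\Delta_I+2E^2-E(E-1)y-\frac{E(E+1)}y\,, \label{den}
\ee
with $\Delta_I=M_I^2-1$. Bose symmetry of the gravitons, combined with a rotation by $\pi$, gives
$F(E,-y)=F(E,y)$ and interchanges $t$ and $u$. Since $F$ is rational, it behaves as $E^d$ at large $E$
and generic $y$, for some integer $d$. The fixed-angle amplitude then grows as $E^{4+d}$.

If some partner has $M_I\leq1$, there is nothing to prove. \emph{From now on we assume that every
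$\Delta_I$ is positive.} We will follow a single Fourier coefficient,
\be
  G(E)=-\oint_{|y|=1}\frac{dy}{2\pi i}\,y\,F(E,y)\,. \label{Gdef}
\ee
An $s$-channel state of spin zero or one produces only the powers $y^0$ and $y^{\pm1}$, so it does not
contribute. Near $E=0$, contact terms and partner exchanges are convergent power series in $E$, $Ey$,
and $E/y$. They therefore contribute $O(E^2)$.

This leaves graviton exchange,
\be
  F_{\rm grav}=-\frac1s\left(T_a^{\mu\nu}T^X_{\mu\nu}-\tfrac12T_aT^X\right).
\ee
With $P=(p_1-p_2)/2$, the spin-two part of $T_a^{\mu\nu}$ comes from $2P^\mu P^\nu$,
$P^{(\mu}J^{\nu)}$, or $\frac12J^\mu J^\nu$ for the three helicities, times a form factor $1+O(s)$. In each case the
coefficient of $y^{-2}$ is $2E^2\ell^\mu\ell^\nu[1+O(E^2)]$, where $\ell=(0;0,1)$.

Poincar\'e invariance fixes the energy-momentum tensor of a massive particle through first order in the
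momentum transfer $Q=k_1+k_2$ \cite{CLL}. For spin two the result, which also appears as the
equivalence-principle condition on the cubic vertex in \cite{BBH}, is
\be
  \ell^\mu\ell^\nu T^X_{\mu\nu}=2Y_0(Y_0+2Y_1)+\cdots\,,
\ee
where the omitted terms have at least two factors of $Q=(2E;0,0)$, and
\begin{align}
  Y_0&=(\ell\cdot k_1)(\eps_1\cdot\eps_2)=1+E\,,\\
  Y_1&=(\ell\cdot\eps_2)(Q\cdot\eps_1)-(\ell\cdot\eps_1)(Q\cdot\eps_2)=-2E\,.\nonumber
\end{align}
The graviton thus contributes a polynomial to $G$, and in total
\be
  G(E)=1-2E+O(E^2)\,. \label{soft}
\ee
These two coefficients reflect the mass and the spin of $X$. No adjustable coupling affects them.

\section{Sum Rules}

We next need the residues at the partner poles. The $t$ channel describes the process $aX\to aX$,
with total momentum $q=p_1-k_1$ and scattering angle $\vartheta$. It is elastic: at $E=0$ we have
$k_2=-k_1$ and $\eps_1\cdot\eps_2\neq0$, so the two gravitons are in the same spin state.

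Resolve each partner into states of definite angular momentum $j$ along $\hat n$, and let $I$ run over
those that couple. Suppose the outgoing wavefunctions are obtained from the incoming ones by a rigid
rotation. Then state $I$ has residue $|g_I|^2e^{ij_I\vartheta}$. In this convention
$U=(\eps_1\cdot p_1)(\eps_2\cdot p_2)$ is independent of $\vartheta$, with $U^2>0$, and
$J\cdot q=-\Delta_I\cos(\vartheta/2)$.

In the frame (\ref{frame}) we find
\begin{align}
  U&=-\frac{E^2(1-y)^4}{4y^2}\,,\\
  D&\equiv-J\cdot q=\frac{E(E+1)}y-E(E-1)y\,. \label{Ddef}
\end{align}
On the pole, (\ref{den}) gives $D^2=\Delta_I^2+4M_I^2E^2$. The momentum transfer of the crossed process
is $4E^2=-(\Delta_I/M_I)^2\sin^2(\vartheta/2)$. Hence $D=\Delta_I\cos(\vartheta/2)$, which shows
that (\ref{current}) has the phase of the rigid convention. For a suitable orientation of $\hat n$,
\be
  e^{i\vartheta/2}=z_I\equiv\frac{D+2M_IE}{\Delta_I}=\frac{\Delta_I}{D-2M_IE}\,. \label{zdef}
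\ee
Dividing the residue by $U^2$ removes its dependence on the normalization of $\eps_{1,2}$. Near the
poles we therefore have
\be
  F\simeq\sum_I\frac{4U^2}{M_I^2-t}\,w_I\left(\frac{z_I}{\bar z_I}\right)^{2j_I},\qquad w_I>0\,, \label{res}
\ee
where the positive constant $\bar z_I=(M_I-1)/(M_I+1)$ is inserted for convenience. All details of the
cubic couplings are contained in the weights $w_I$.

For real $E$, the real part of (\ref{den}) is positive on $|y|=1$. Thus $G$ is analytic near the real
axis, and each denominator has exactly one zero inside the circle. It lies at
\be
  y_I=\frac{2E(E+1)}{S_I}\,,\qquad S_I=\Delta_I+2E^2+D_I\,,
\ee
where $D$ takes the value $D_I=(\Delta_I^2+4M_I^2E^2)^{1/2}$. The derivative of (\ref{den}) with respect
to $y$ is $D/y$, and the $u$-channel pole at $-y_I$ contributes equally. Evaluating (\ref{Gdef}) by
residues gives
\begin{align}
  \beta(E)&\equiv-\mathop{\rm Res}_{y=0}\,yF=G(E)+\frac{\sum_I\rho_I(E)}{(1+E)^2}\,,\label{beta}\\
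  \rho_I(E)&=w_I\,\frac{E^2S_I^2(1-y_I)^8}{8D_I}\left(\frac{z_I}{\bar z_I}\right)^{2j_I}.
\end{align}

Expanding (\ref{den}) about $y=0$ shows that $\beta$ is rational in $E$, with poles possible only at
$E=0$ and $E=-1$. By (\ref{beta}) there is no pole at $0$ and at most a double pole at $-1$. Moreover,
$\rho_I=O(E^2)$, and (\ref{soft}) gives $(1+E)^2G=1+O(E^2)$. It follows that
\be
  \beta(E)=\frac{1+E^2\,b(E)}{(1+E)^2} \label{bdef}
\ee
for some polynomial $b$. The numerator must agree with $\sum_I\rho_I$ in value and slope at $E=-1$.

At that point, writing $N=M_I^2+1$, we have $D_I=N$, $S_I=2N$, $y_I=0$, and $z_I=\bar z_I$. The
derivatives are
\begin{align}
  D_I'&=-4M_I^2/N\,,& S_I'&=D_I'-4\,,\nonumber\\
  y_I'&=-1/N\,,& z_I'/z_I&=2M_I/N\,.
\end{align}
So $\rho_I=w_IN/2$ and $\rho_I'/\rho_I=-2+4(1+j_IM_I)/N$. Matching to (\ref{bdef}) yields two exact
identities,
\begin{align}
  b(-1)&=\tfrac12\sum_Iw_I(M_I^2+1)-1\,,\label{id1}\\
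  \tfrac12b'(-1)&=\sum_Iw_I(1+j_IM_I)-1\,.\label{id2}
\end{align}

The polynomial $b$ controls the high-energy behavior. Each partner propagator equals
$\mp y/[E(E+1)]$ times a power series in $y$ whose coefficients stay bounded as $E\to\infty$. Putting
$F$ over a common denominator, we see that each of its Laurent coefficients at $y=0$ is $O(E^d)$. In
particular,
\be
  b\neq0\quad\Longrightarrow\quad d\geq\deg b\geq0\,. \label{growth}
\ee
Growth slower than $E^4$ therefore requires $b=0$. With $m$ restored, (\ref{id1}) and (\ref{id2})
become
\begin{align}
  \sum_Iw_I\,(M_I^2+m^2)&=2m^2\,,\label{sr1}\\
  \sum_Iw_I\,(M_I^2-m^2-2j_IM_Im)&=0\,.\label{sr2}
\end{align}
These are superconvergence relations in the spirit of \cite{dAFRF}. The first says that partners must
exist. The second limits their masses.

\section{Scalars}
\label{sec:scalars}

If $a$ and its partners are scalars, every $j_I$ vanishes. All terms in (\ref{sr2}) are then positive,
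which is impossible. Some partner must have $M_I\leq m$, and this proves (ii) for $h=0$.

We can see the obstruction explicitly in the model (\ref{lag}), taking Einstein gravity so that
$m=n/R$. In the field of transverse-traceless gravitons the aether may be held at
$u_A=v\delta_A^5$. It then has no field strength and no four-dimensional components. The vertices
involving $X$ and the zero mode of $\phi$ are consequently independent of $\alpha$. By the symmetry
$\phi\to-\phi$, the only partner is the KK mode of $\phi$ with the same profile as $X$. Its vertex is
$2(\eps\cdot p)^2/\mpl$, so $w=1$. Apart from $s$-channel exchange of spin zero or one, the aether
changes only the mass in the propagator:
\be
  F-F_0=4U^2\left[\frac1{M^2-t}-\frac1{1-t}\right]+(y\to-y)\,. \label{diff}
\ee
Here $F_0$ is the result in five-dimensional general relativity, for which $\cM$ grows as $E^2$
\cite{Chivukula}.

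This provides a check on (\ref{soft}). At $M=1$, direct expansion shows that the two exchange terms
contribute
\be
  -\frac{E^3(3E+4)}{(1+E)^2}=\frac1{(1+E)^2}-(1-2E+3E^2)
\ee
to $\beta$. The constant and linear terms, which no contact interaction could remove, are exactly
those cancelled by the graviton.

For $M>m$, the difference (\ref{diff}) contributes
\be
  \cM\to-\frac{(M^2-m^2)E^4}{2m^4\mpl^2}\,(1+\cos^2\theta)
\ee
at high energy. Contact terms and low-spin exchanges can alter this expression. They cannot alter
$b(-1)=\Delta/2$, however, so by (\ref{growth}) they cannot reduce the growth below $E^4$.

To find where perturbation theory fails, consider helicity-zero gravitons with $m\ll M,\sqrt s$. Their
polarization tensors are $\sqrt{2/3}\,k_i^\mu k_i^\nu/m^2$ at leading order. The same difference of
propagators gives
\be
  \cM_{00}\simeq\frac{M^2}{6m^4\mpl^2}\left[\frac{t^3}{M^2-t}+\frac{u^3}{M^2-u}\right].
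\ee
The partial wave $a_2=(32\pi)^{-1}\int d\cos\theta\,P_2\,\cM_{00}$ is insensitive to the radion and the
aether modes. At $s=M^2$,
\be
  |a_2|=\frac{M^6}{48\pi m^4\mpl^2}\int_0^1dx\,\frac{x^3(6x^2-6x+1)}{1+x}\,,
\ee
and the integral is $\frac{271}{30}-13\ln2\approx0.0224$. With identical particles in both the initial and
final states, unitarity requires $|a_2|\leq1$. The tree approximation can hold up to the mass of the
first excitation only if
\be
  M\lesssim4.3\,(\mpl m^2)^{1/3}\,,\qquad\alpha\lesssim4.3\,(\mpl R)^{1/3}\,. \label{modelbound}
\ee
For $R=1$~mm this means $M\lesssim20$~MeV. For $M=1$~TeV it means $R\lesssim0.1$~nm.

\section{Gauge Fields and Fermions}

For $h=\frac12$ or $1$, a partner of spin $h$ has components with $j\neq0$, so (\ref{sr2}) alone does
not give (ii). Describe the spin of the partner by $2h$ copies of a spinor $\xi$, as in \cite{AHH}.
Angular momentum conservation allows $2h+1$ independent vertices, which we may take to be
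\be
  (\eps\cdot p)^{2-2h}\sum_{\nu=0}^{2h}g_\nu\,K_0^{2h-\nu}K_1^\nu\,,
\ee
with $K_0=\bar\xi\slashed\eps\chi$ and $K_1=(\eps\cdot p)\bar\xi\chi$. The term $g_0$ is the usual
coupling to the energy-momentum tensor. We first show that growth slower than $E^4$ forbids the others.

Return to the center-of-mass frame, and give both gravitons the same circular polarization vector
$\varepsilon$, transverse to their momenta. The final state has four units of angular momentum along
$z$, so no $s$-channel exchange contributes. Choose the sense of $\varepsilon$ for which
$J\cdot\varepsilon\propto E(1-\cos\theta)$. Rotational invariance puts the amplitude in the form
\be
  (\varepsilon\cdot p_1)^{4-2h}(J\cdot\varepsilon)^{2h}f\,,
\ee
where $f$ is a polynomial in $\cos\theta$ plus partner poles. The prefactor is of order $E^4$, so
$f$ must tend to zero.

The spin sums $\bar K_0K_0$, $\bar K_0K_1$, and $\bar K_1K_1$ are numerical multiples of
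$(\varepsilon\cdot p_1)(J\cdot\varepsilon)$ times
\be
  1\,,\qquad M_I\,,\qquad Ek(1+\cos\theta)\,,
\ee
respectively. At large $E$ the $t$-channel poles approach $\cos\theta=1$, where the last factor is
$2E^2$. Let $\nu$ be the largest index for which some partner has $g_\nu\neq0$. The $t$-channel pole terms in $f$ then
sum, at leading order, to a nonzero multiple of
\be
  \frac{E^{2\nu-2}\sum|g_\nu|^2}{1-\cos\theta}\,.
\ee
Neither a polynomial of fixed degree nor the poles at $\cos\theta=-1$ can cancel this. Hence $\nu=0$.

Now go back to the frame (\ref{frame}). With only $g_0$ present, the residue is proportional to
$U^{2-2h}(\bar\chi_2\slashed\eps_2\slashed q\slashed\eps_1\chi_1)^{2h}$. Reducing the three gamma
matrices to one and using (\ref{current}),
\be
  \bar\chi_2\slashed\eps_2\slashed q\slashed\eps_1\chi_1\propto\frac{E(1-y)^2}{y^2}\left[E(1-y^2)+2y\right].
\ee
The residue of each partner, summed over $j$, is therefore $4wU^2\sigma^{2h}$ for a constant $w$, where
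\be
  \sigma=1+\frac{2y\,[1+E(1-y)]}{E(1-y)^2}\,.
\ee
Near $E=-1$ we have $y_I=O(E+1)$, so $\sigma=1+O((E+1)^2)$. Comparison with (\ref{res}) shows that
$\sum_jw_j=w$ and $\sum_jjw_j=0$ for each partner. The spin term drops out of (\ref{sr2}), and we
reach the same contradiction as for scalars. This completes the proof of (ii).

In the model of \cite{CT}, the exchange numerators are independent of $M$, by gauge invariance for
vectors and by chirality for fermions. Equation (\ref{diff}) then holds with $U^2$ replaced by
$wU^2\sigma^{2h}$. The difference is $O(E^0)$, so $b$ is constant, and (\ref{id2}) gives $w=1$. Thus
$b=\Delta/2$ for all three species. Each of them has an irreducible $E^4$ term proportional to
$M^2-m^2$.

\section{Higher Spins}

The sum rule (\ref{sr2}) seems to permit a very heavy partner if its spin is large. We now show that
$d<0$ requires $j_*\equiv\max|j_I|\leq2$.

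Set $y=1+(W+1)/E$ and let $E\to\infty$ at fixed $W$. Then
\be
  M_I^2-t\to M_I^2-W^2\,,\qquad M_I^2-u\simeq4E^2\,. \label{limit}
\ee
In this limit $F\simeq E^\kappa C(W)$, where $C$ is a nonzero rational function with at most simple poles,
located at $W=\pm M_I$. Let $\deg C$ denote its power of growth at large $W$. We claim that
\be
  d\geq\kappa+\deg C\,. \label{degree}
\ee
Indeed, a monomial $E^p(y-1)^l$ becomes $E^{p-l}(W+1)^l$, whose total degree is $p$. So
(\ref{degree}) holds for any polynomial in $E$ and $y$, and in particular for the numerator of $F$. For
each factor of the denominator it holds with equality, by (\ref{limit}).

The residues of $C$ follow from (\ref{res}). In this limit $4U^2\simeq(W+1)^8/4E^4$ and $D\simeq-2EW$. By
(\ref{zdef}),
\begin{align}
  z_I&\simeq4M_IE/\Delta_I&&\text{at }W=-M_I\,,\nonumber\\
  z_I^{-1}&\simeq-4M_IE/\Delta_I&&\text{at }W=M_I\,.
\end{align}
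The largest residues scale as $E^{2j_*-4}$, so $\kappa\geq2j_*-4$. If the inequality is strict, $C$ has no
poles and $d\geq\kappa>2j_*-4$. Otherwise $C$ is a polynomial plus
\be
  \sum_{j_I=j_*}\frac{c_I}{M_I+W}+(-1)^{2j_*}\!\!\sum_{j_I=-j_*}\frac{c_I}{M_I-W}\,,
\ee
with all $c_I>0$. For half-integer $j_*$, the coefficient of $1/W$ at large $W$ is $\sum c_I\neq0$, so
$d\geq2j_*-5$. For integer $j_*$, the coefficient of $1/W^2$ is $-\sum c_IM_I\neq0$, so $d\geq2j_*-6$.
In every case $j_*>2$ implies $d\geq0$.

For growth slower than $E^4$ we therefore have $|j_I|\leq2$. At least one term of (\ref{sr2}) is
nonpositive, so some partner satisfies
\be
  M_I\leq\left(j_*+\sqrt{j_*^2+1}\right)m\leq(2+\sqrt5)\,m\,.
\ee
This proves (i).

\section{Large Dimensions}

An effective theory can tolerate rapid growth if its cutoff remains high enough. One might therefore
hope to rescue a millimeter dimension by changing the couplings that led to (\ref{modelbound}).
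Equation (\ref{soft}) limits what any such change can achieve.

Suppose that all partners have mass at least $M$. Choose $E_0>1$ with $4E_0^2\leq M^2-2$. For
complex $|E|\leq E_0$ and $|y|=1$,
\begin{align}
  |t-1|&\leq2|E|^2+|E|\left(|E-1|+|E+1|\right)\nonumber\\
  &<4|E|^2+1\leq\Delta_I\,.
\end{align}
No propagator is singular, so $G$ is analytic in this disc. Since $G'(0)=-2$, Cauchy's inequality
implies that $|G|\geq2E_0$ somewhere on its boundary.

The estimate of $|t-1|$ remains valid as $|y|$ moves from $1$ to $|r|$, because $|E-1||y|+|E+1|/|y|$
decreases to its minimum there. We can thus move the contour in (\ref{Gdef}) to real scattering angles:
\be
  \cM_2\equiv\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{2i\theta}\cM=-\frac{(E-1)^3(E+1)}{4\mpl^2}\,G\,.
\ee
Restoring $m$, we obtain
\be
  \max_{|E|=E_0}|\cM_2|\geq\frac{E_0(E_0-m)^3(E_0+m)}{2m^3\mpl^2}\,. \label{cauchy}
\ee
Taking $E_0\simeq M/2$ proves (iii). This argument does not use positivity of the residues.

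For $E_0\gg m$, neither the power nor the coefficient in (\ref{cauchy}) can be improved. For a
scalar with two-derivative couplings and no partners, $G$ is a quadratic polynomial. The contact
term $X^{\mu\rho}X_\rho{}^\nu\partial_\mu\phi\,\partial_\nu\phi$ shifts only its $E^2$ coefficient, and can
be chosen to leave $G=1-2E$.

Turning (\ref{cauchy}) into a number requires a criterion for weak coupling. We ask that
$|\cM_2|\lesssim16\pi^2$ throughout the disc, which gives
\be
  M\lesssim6\,(\mpl^2m^3)^{1/5}\,. \label{general}
\ee
The coefficient depends on the criterion only through a fifth root. For $1/m=1$~mm, the photon must
have a partner below about $3$~GeV, or perturbation theory fails by that scale. For $M=1$~TeV we
need $m\gtrsim2.5$~eV, that is, $1/m\lesssim80$~nm.

A large coupling of the aether to curvature can raise $m$ far above $1/R$ and so satisfy these
bounds. In that case the dimension is small for gravity as well as for matter, and neither tower has a
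spacing set by $R$.

\section{Conclusions}

The spacings of different KK towers are independent parameters of the free theory, but gravity
relates them. The equivalence principle fixes two coefficients in the amplitude for producing a pair
of KK gravitons. Under our assumptions, only partners of the matter fields can cancel the resulting growth, and they
can do so only if at least one of them is light. For partners with the spin of the zero mode, the ordinary KK mass is
the largest that works. Arbitrary spins and couplings raise this limit by no more than a factor of
$2+\sqrt5$.

An aether can still separate the towers by a large factor, at the price of a lower cutoff. With
TeV matter excitations, our bounds allow at most about $0.1$~nm for the scalar model of Carroll and Tam, and about
$80$~nm for any model satisfying (A) and (B). Both lengths are far greater than an inverse TeV, and both
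are far short of a millimeter.

These are necessary conditions, obtained at tree level from one process with massless zero
modes. We have not constructed a complete theory that attains (\ref{general}), and other processes
or astrophysical production of graviton pairs may give stronger limits. We also do not know whether
the constant in (\ref{main1}) is optimal. It would be interesting to learn whether the remaining
polarizations reduce it to one, and how the sum rules change when massive gravitons are admitted in the
annihilation channel.

\begin{thebibliography}{99}

\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos, and G.~Dvali, arXiv:hep-ph/9803315.

\bibitem{CT} S.~M.~Carroll and H.~Tam, ``Aether Compactification,'' arXiv:0802.0521.

\bibitem{Rizzo} T.~G.~Rizzo, ``Lorentz Violation in Extra Dimensions,'' arXiv:hep-ph/0506056.

\bibitem{Chivukula} R.~S.~Chivukula, J.~A.~Gill, K.~A.~Mohan, D.~Sengupta, E.~H.~Simmons, and X.~Wang,
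``Scattering Amplitudes of Massive Spin-2 Kaluza-Klein States with Matter,'' arXiv:2311.00770.

\bibitem{dGV} A.~de~Giorgi and S.~Vogl, arXiv:2012.09672; arXiv:2311.01507.

\bibitem{BH1} J.~Bonifacio and K.~Hinterbichler, Phys.\ Rev.\ D \textbf{98}, 085006 (2018),
arXiv:1806.10607.

\bibitem{BH2} J.~Bonifacio and K.~Hinterbichler, ``Unitarization from Geometry,'' arXiv:1910.04767.

\bibitem{MV} M.~Mirbabayi and G.~Villadoro, ``How Heavy Can Moduli Be?,'' arXiv:2603.09817.

\bibitem{BBH} F.~Bertucci, J.~Bonifacio, and K.~Hinterbichler, ``Moduli Bounds from Spin-2 Sum Rules,''
arXiv:2608.05273.

\bibitem{SY} S.~Sethi and K.~Yan, ``Massive Graviton Sum Rules in Curved Spacetimes,'' arXiv:2612.38006.

\bibitem{FI} A.~Falkowski and G.~Isabella, ``Matter Coupling in Massive Gravity,'' arXiv:2001.06800.

\bibitem{OC} R.~Obousy and G.~Cleaver, arXiv:0805.0019.

\bibitem{CPW} A.~Chatrabhuti, P.~Patcharamaneepakorn, and P.~Wongjun, arXiv:0905.0328.

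\bibitem{Oliveira} R.~J.~S.~Oliveira \emph{et al.}, arXiv:2007.06683.

\bibitem{CDGT} S.~M.~Carroll, T.~R.~Dulaney, M.~I.~Gresham, and H.~Tam, ``Instabilities in the Aether,''
arXiv:0812.1049.

\bibitem{CMN} G.~Cohen-Tannoudji, A.~Morel, and H.~Navelet, Ann.\ Phys.\ (N.Y.) \textbf{46}, 239 (1968).

\bibitem{dRMTZ} C.~de~Rham, S.~Melville, A.~J.~Tolley, and S.-Y.~Zhou, arXiv:1706.02712.

\bibitem{Ema} Y.~Ema \emph{et al.}, ``Momentum shift and on-shell constructible massive amplitudes,''
arXiv:2403.15538.

\bibitem{CLL} S.~Cotogno, C.~Lorc\'e, and P.~Lowdon, ``Poincar\'e constraints on the gravitational form
factors for massive states with arbitrary spin,'' arXiv:1905.11969.

\bibitem{dAFRF} V.~de~Alfaro, S.~Fubini, G.~Rossetti, and G.~Furlan, Phys.\ Lett.\ \textbf{21}, 576 (1966).

\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang, and Y.-t.~Huang, arXiv:1709.04891.

\end{thebibliography}

\end{document}
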